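\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MTL}{\mathsf{MTL}}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathfrak A}
\newcommand{\NN}{\mathfrak N}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\res}{{\upharpoonright}}

\title{A Definability Theorem for First-Order Team Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of dependency atoms is strongly first-order if adding it to first-order logic with team semantics yields no new sentences up to equivalence. Published characterizations of this property assume closure conditions on the atoms, together with some form of independence from the domain. We give a characterization for arbitrary atoms. A family is strongly first-order if and only if its members are first-order definable and every true sentence is witnessed by first-order definable teams. It follows that the translation into first-order logic can always be computed. We also show that recognizing strongly first-order atoms is $\Pi^0_2$-complete. Hence these atoms have no effective syntax.
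\end{abstract}

\section{Introduction}

Team semantics evaluates formulas in sets of assignments, called \emph{teams}. This makes room for atoms that speak about a team as a whole, such as the dependence atom \cite{Vaananen}, the independence atom \cite{GV} and the inclusion atom \cite{Gal12}. Each of these atoms states a first-order property of the team. Nevertheless, each leads beyond first-order logic, because disjunctions and existential quantifiers choose new teams.

This does not happen in modal team semantics. Kontinen, M\"uller, Schnoor and Vollmer \cite{KMSV} proved that modal team logic $\MTL$ expresses exactly the first-order team properties that are invariant under bisimulation. They also proved that modal logic with \emph{all} atoms definable in first-order logic without identity has the same expressive power. Their questions on the axiomatization and the complexity of $\MTL$ were later answered by L\"uck \cite{Luck18,Luck19}. This article concerns the first-order counterpart of their expressiveness results: for which families $\DD$ of atoms is the logic $\FO(\DD)$ no stronger than $\FO$?

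Galliani calls such families \emph{strongly first-order} \cite{Gal16}. He showed that the upwards closed first-order atoms and the constancy atom together form one \cite{Gal15}. He conjectured that every strongly first-order atom is definable from these \cite{Gal18}, and later amended the conjecture by allowing Boolean disjunction \cite{Gal19b}. He has characterized the strongly first-order atoms among the relativizable atoms that are downwards closed \cite{Gal19a} or non-jumping \cite{Gal19b}. He has done the same among the domain independent atoms that are union closed \cite{Gal22} or are disjunctive embedded dependencies \cite{Gal25}, and for relativizable atoms added together with their complements \cite{Gal21}. The general problem is left open in this work.

Our main result makes no assumption on the atoms. For every family $\DD$, the following are equivalent:
\begin{enumerate}[(i)]
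\item $\DD$ is strongly first-order;
\item the members of $\DD$ are first-order, and every game over $\DD$ that can be won has a first-order definable winning strategy;
\item the members of $\DD$ are first-order, and every true $\FO(\DD)$-sentence is witnessed by first-order definable teams;
\item the members of $\DD$ are first-order, and for each sentence the definitions in (iii) can be chosen independently of the structure.
\end{enumerate}
Definitions may use parameters. Thus a team logic can be first-order for only one reason, namely that its second-order choices can be made explicit. In particular, the collapse to $\FO$ never rests on a witness that exists only by the axiom of choice.

Condition (i) quantifies over all structures and all teams in them, whereas (iv) is arithmetical. We use this to compute the translation into $\FO$ for every finite strongly first-order family. We then show that the complexity of (iv) is optimal: the sentences that define strongly first-order atoms form a $\Pi^0_2$-complete set. So these atoms cannot be described by a recursive normal form, or by definability from a recursively enumerable basis.

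The main theorem is in the tradition of the Chang--Makkai theorem (see \cite{CK}), which Galliani used in the downwards closed case. Several tools are borrowed. Nondeterministic strategies for team logics are due to Gr\"adel \cite{Gradel}. Supports come from Fraenkel--Mostowski models, and iterated definable types from Gaifman \cite{Gaifman}. Trees whose successors converge are familiar from Hurewicz-type theorems \cite{Kechris}, and chains of length $\omega_1$ are a classical means of controlling the undefinable subsets of a model \cite{Shelah}.

\section{Preliminaries}

Structures have at least two elements. A \emph{dependency} is an isomorphism-closed class $D$ of structures $(A,R)$, where $R$ is a relation of fixed arity. It is \emph{first-order} if a first-order sentence defines it. Membership in $D$ may depend on the domain $A$. For a family $\DD$ of dependencies, $\FO(\DD)$ extends first-order logic in negation normal form by atoms $D(\bar x)$ with $D\in\DD$. We use lax semantics.

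\begin{definition}
Let $X$ be a team of a structure $\A$.
\begin{itemize}
\item A literal holds in $X$ if every $s\in X$ satisfies it.
\item $D(\bar x)$ holds in $X$ if $(A,\{s(\bar x)\mid s\in X\})\in D$.
\item $\varphi\wedge\psi$ holds in $X$ if both conjuncts do.
\item $\varphi\vee\psi$ holds in $X$ if $X=Y\cup Z$ with $\varphi$ true in $Y$ and $\psi$ true in $Z$.
\item $\forall x\,\varphi$ holds in $X$ if $\varphi$ holds in $\{s[a/x]\mid s\in X,\ a\in A\}$.
\item $\exists x\,\varphi$ holds in $X$ if $\varphi$ holds in $\{s[a/x]\mid s\in X,\ a\in H(s)\}$ for some choice of nonempty sets $H(s)\subseteq A$.
\end{itemize}
Sentences are evaluated in the team $\{\emptyset\}$. The family $\DD$ is \emph{strongly first-order} if every $\FO(\DD)$-sentence is equivalent to a first-order sentence.
\end{definition}

A first-order formula holds in a team iff it holds for each member. Hence
\begin{equation}\label{eq:test}
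\forall\bar z\,\bigl(\neg R(\bar z)\vee(R(\bar z)\wedge D(\bar z))\bigr)
\end{equation}
is true in $(A,R)$ iff $(A,R)\in D$. So every member of a strongly first-order family is first-order.

It is convenient to replace sentences by games.

\begin{definition}
A \emph{game of height $n$ over $\DD$} consists of a list $D_1,\dots,D_m\in\DD$ and of first-order formulas that define the following data in a structure $\A$:
\begin{itemize}
\item a rooted tree of \emph{positions}, each of depth at most $n$;
\item for each position $x$ of depth less than $n$ a set of \emph{tasks}, and for each of these tasks a set of children of $x$, called its \emph{moves}, such that every child of $x$ is a move of some task;
\item for each position $x$ and each $i\le m$ an \emph{output} $o_i(x)$, which is a relation on $A$ of the arity of $D_i$.
\end{itemize}
Positions and tasks are distinct tuples of elements of a fixed length. A \emph{strategy} is a set $W$ of positions that contains the root, is closed under parents, and contains a move for every task of each of its members. It is \emph{winning} if $(A,\bigcup_{x\in W}o_i(x))\in D_i$ for all $i$.
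\end{definition}

We consider a game only in structures where its formulas do define such data. Finite information is coded into tuples by means of two distinct constants. This is harmless, since ``definable'' always means first-order definable with parameters. For a set $B$ of positions, $B\dn$ consists of the members of $B$ and their descendants. A nonempty union of strategies is a strategy. If the $D_i$ are first-order, then ``$W$ is a winning strategy'' is a first-order statement about $(\A,W)$.

\begin{proposition}\label{prop:games}
For every $\FO(\DD)$-sentence $\varphi$ there is a game $\GG_\varphi$ over $\DD$ that can be won in $\A$ iff $\A\models\varphi$. Conversely, for every game over $\DD$ some $\FO(\DD)$-sentence states that it can be won.
\end{proposition}

\begin{proof}
Assume that $\varphi$ quantifies no variable twice. The positions are the pairs $(\psi,s)$, where $\psi$ is an occurrence of a subformula and $s$ assigns values to the variables bound above it. At $\vee$ and $\exists$ there is one task, and all children are its moves. At $\wedge$ and $\forall$, each child is the only move of a task. A false literal has a task without moves. If $\psi$ is the $i$th dependency atom $D_i(\bar x)$, then $o_i(\psi,s)=\{s(\bar x)\}$. All other outputs are empty. The winning strategies are exactly the families of teams, one for each subformula, that witness $\A\models\varphi$.

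For the converse, let $S_j(x,y,x')$ say that $x'$ is a move of $y$ if $x$ has depth $j-1$ and $y$ is a task of $x$, and that $x'=x$ otherwise. Consider
\[
\exists x_0\bigl(\mathrm{Root}(x_0)\wedge\forall y_1\exists x_1\bigl(S_1(x_0,y_1,x_1)\wedge\dots\wedge\forall y_n\exists x_n(S_n(x_{n-1},y_n,x_n)\wedge\psi)\dots\bigr)\bigr).
\]
Here $\psi$ is the conjunction of the formulas \eqref{eq:test} for $D_1,\dots,D_m$, with $\bar z\in o_i(x_n)$ in place of $R(\bar z)$. The possible sets of values of $x_n$ in the team reaching $\psi$ are exactly the strategies, and $\psi$ says that this strategy wins.
\end{proof}

Suppose that the atoms of $\varphi$ are first-order. For a first-order formula $\theta(x,\bar z)$, let $\varphi^\theta$ be the first-order sentence stating that, for some values of $\bar z$ and of the coding constants, $\theta$ defines a winning strategy of $\GG_\varphi$. We call $\varphi^\theta$ an \emph{approximant} of $\varphi$. Every approximant implies $\varphi$.

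We use standard model theory \cite{CK,Hodges} in countable languages. A \emph{tower} is an elementary chain $(M_\alpha)_{\alpha<\omega_1}$ of infinite $\aleph_1$-saturated structures in which $M_{\alpha+1}$ is $|M_\alpha|^+$-saturated. Its union $M$ is $\aleph_1$-saturated. It is also special, and its cardinality has cofinality $\omega_1$. Hence every reduct of $M$, and every many-sorted structure definable in $M$ without parameters, is \emph{strongly homogeneous}: each elementary map between countable subsets extends to an automorphism \cite[Section 10.4]{Hodges}.

A \emph{universe} over some given objects is a structure $(H(\kappa),\in)$, for a large regular $\kappa$, with constants for these objects. In an elementary extension of a universe we keep the same names for them. The sets of such an extension are called \emph{internal}, and we identify them with their sets of members. A \emph{club} is a closed unbounded subset of $\omega_1$.

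\section{Main Result: Definable Strategies}

\begin{theorem}\label{thm:main}
Let $\DD$ be a family of dependencies. The following are equivalent:
\begin{enumerate}[(i)]
\item $\DD$ is strongly first-order.
\item All members of $\DD$ are first-order, and whenever a game over $\DD$ can be won in a structure, it has a definable winning strategy there.
\item All members of $\DD$ are first-order, and whenever $\A\models\varphi$ for an $\FO(\DD)$-sentence $\varphi$, the game $\GG_\varphi$ has a definable winning strategy in $\A$.
\item All members of $\DD$ are first-order, and every $\FO(\DD)$-sentence is equivalent to one of its approximants.
\end{enumerate}
\end{theorem}

The substance of the theorem is the step from (i) to (ii). Its basic tool, Lemma~\ref{lem:tree}, arranges approximations to winning strategies in a tree and concludes that some union of them wins. We have no control over which union this is. So we must design trees in which \emph{every} possible union is better behaved than the strategy we started with.

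We do so three times. The first tree gives a strategy with uncountably many parts that can be changed independently. The second uses this freedom to give a strategy that realizes every finite pattern it could realize; we call it \emph{directed}. The third turns a directed strategy into one that is invariant under many automorphisms. A compactness argument then gives a definable strategy.

In Sections~\ref{sec:tools} to~\ref{sec:construction} we assume that $\DD$ is strongly first-order, and we fix a game of height $n$ over $\DD$ in a finite signature. By Proposition~\ref{prop:games}, for \emph{every} game over $\DD$ there is a first-order sentence stating that it can be won.

\subsection{Congruences and Trees of Approximations}\label{sec:tools}

A \emph{congruence} is an equivalence relation on positions such that equivalent positions have the same depth and equivalent parents. The orbits of a group of automorphisms form a congruence.

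\begin{lemma}\label{lem:congruence}
There is a first-order sentence $\chi(E)$ such that, for every structure $\A$ and congruence $E$, we have $(\A,E)\models\chi$ iff some winning strategy is a union of $E$-classes.
\end{lemma}

\begin{proof}
Define a new game in $(\A,E)$. Its positions are the sequences $(x_0,\dots,x_j)$ in which $x_0$ is the root and each $x_{i+1}$ is a child of a position equivalent to $x_i$. Such a sequence has all tasks and outputs of the members of the class of $x_j$. A move appends a move of the original game.

For a strategy of the new game, the classes of the last entries form a strategy of the old game with the same outputs. Every strategy $W$ that is a union of classes arises in this way, from the sequences with entries in $W$. Let $\chi$ state that the new game can be won.
\end{proof}

\begin{lemma}\label{lem:types}
Let $\A$ be $\aleph_1$-saturated and $P\subseteq A$ countable. If some winning strategy $W$ is a union of types over $P$, then some winning strategy is definable.
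\end{lemma}

\begin{proof}
Enumerate the $P$-definable sets of positions as $X_0,X_1,\dots$. Let $E_j$ relate two positions of equal depth if they, and their ancestors at each depth, lie in the same sets among $X_0,\dots,X_j$. This is a congruence with finitely many classes, all definable. Let $(\A',E)$ be a nonprincipal ultraproduct of the structures $(\A,E_j)$. Let $W'$ consist of the positions of $\A'$ whose type over $P$ is realized in $W$.

Both $\A$ and $\A'$ are $\aleph_1$-saturated. So the finite maps that preserve types over $P$ form a back-and-forth system between $(\A,W)$ and $(\A',W')$, and $W'$ is winning. It is a union of $E$-classes, so $(\A',E)\models\chi$. Hence $(\A,E_j)\models\chi$ for some $j$. Any union of $E_j$-classes is definable.
\end{proof}

A \emph{node} is a finite strictly increasing sequence of countable ordinals. We write $w\subseteq w'$ if $w$ is an initial segment of $w'$. Let $\lv(w)=\max w+1$, and $\lv(\emptyset)=0$. An object built from finitely many nodes is \emph{below $\beta$} if all ordinals in it are less than $\beta$.

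\begin{definition}
A \emph{tree of approximations} in an uncountable structure $\NN$ assigns to each nonempty node $w$ an elementary substructure $N_w\preceq\NN$ and a winning strategy $C_w$ in $N_w$, such that
\begin{itemize}
\item $(N_w,C_w)\preceq(N_{w'},C_{w'})$ whenever $w\subseteq w'$, and
\item each element of $\NN$ lies in $N_w$ for all $w$ with sufficiently large $\lv(w)$.
\end{itemize}
A \emph{chain} is a sequence $q=(w_1,\dots,w_j)$ of nonempty nodes with $w_1\subseteq\dots\subseteq w_j$ and $0\le j\le n$. Its \emph{bundle} $B(q)$ is the set of positions of depth $j$ whose ancestor of depth $i$ lies in $C_{w_i}$ for $i=1,\dots,j$. Here a position counts as its own ancestor.

A set $I$ of chains is \emph{cofinal} if it contains the empty chain, is closed under initial segments, and each $q\in I$ of length less than $n$ has extensions $qw\in I$ with arbitrarily large $\lv(w)$. We put $K(I)=\bigcup_{q\in I}B(q)$.
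\end{definition}

\begin{lemma}\label{lem:tree}
For every tree of approximations there is a cofinal set $I$ such that $K(I)$ is a winning strategy in $\NN$.
\end{lemma}

\begin{proof}
First, $K(I)$ is a strategy for every cofinal $I$. It contains the root and is closed under parents. Given $x\in B(q)$ and a task $y$ of $x$, choose $qw\in I$ with $y$ in $N_w$. Since $x\in C_w$, the strategy $C_w$ contains a move of $y$, and this move lies in $B(qw)$.

Now define a game $\GG'$ whose positions are the chains. A chain $q$ of length less than $n$ has one task for each $\alpha<\omega_1$, whose moves are the chains $qw$ with $\lv(w)>\alpha$. The outputs of $q$ are the unions of the outputs of the members of $B(q)$. The strategies of $\GG'$ are the cofinal sets, and $I$ wins $\GG'$ iff $K(I)$ wins the original game.

Code the countable ordinals, nodes, chains and tasks by elements of $\NN$. Add predicates for the coding, for the operations of appending, and for the families $(N_w)$ and $(C_w)$. Then $\GG'$ is definable in the expansion. Since winnability of $\GG'$ is first-order, it suffices to win $\GG'$ in a countable elementary substructure $\NN_0$ of the expansion.

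Choose $\alpha_1<\alpha_2<\cdots$ cofinal among the ordinals coded in $\NN_0$, and let $w^j=(\alpha_1,\dots,\alpha_j)$. The chains formed from the nodes $w^j$ are a strategy of $\GG'$ in $\NN_0$. The union of their bundles in $\NN_0$ is $C=\bigcup_jC_{w^j}\cap\NN_0$. The restrictions of the structures $(N_{w^j},C_{w^j})$ to $\NN_0$ form an elementary chain with union $(\NN_0,C)$. Hence $C$ is winning.
\end{proof}

Let $I$ be cofinal, $q\in I$, and $w$ a node. An ordinal $\alpha$ is an \emph{index} of $(q,w)$ if $qw'\in I$ for some $w'\supseteq w\alpha$. The pair $(q,w)$ is a \emph{fan} of $I$ if it has uncountably many indices.

\begin{lemma}\label{lem:fans}
\begin{enumerate}
\item If $\alpha$ is an index of $(q,w)$, then $C_{w\alpha}\cap B(q)\dn\subseteq K(I)$.
\item For all $\beta$ in a club that depends only on $I$, every $x\in K(I)$ satisfies one of the following. Either $x\in B(q)$ for some $q\in I$ below $\beta$. Or there are a fan $(q,w)$ below $\beta$, an index $\alpha\ge\beta$ of it, and a node $w'\supseteq w\alpha$ with $x\in C_{w'}\cap B(q)\dn$.
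\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, take $qw'\in I$ with $w'\supseteq w\alpha$, and extend it to a chain of length $n$ in $I$. All ancestors of a position in $C_{w\alpha}$ lie in $C_{w''}$ for every $w''\supseteq w'$. So every position in $C_{w\alpha}\cap B(q)\dn$ lies in the bundle of an initial segment of this chain.

For the second claim, take the club of those $\beta$ such that each pair below $\beta$ that is not a fan has only indices less than $\beta$. Let $x\in B(w_1,\dots,w_j)$, where this chain is in $I$ but not below $\beta$. Let $w_{i+1}$ be its first node that is not below $\beta$. Put $q=(w_1,\dots,w_i)$. Let $w$ be the part of $w_{i+1}$ below $\beta$, let $\alpha$ be the next entry, and let $w'=w_j$. Then $\alpha\ge\beta$ is an index of $(q,w)$, so $(q,w)$ is a fan.
\end{proof}

\subsection{From Directed to Invariant Strategies}

Let a group $\Gamma$ act on a structure by automorphisms. A set $K$ of positions is \emph{directed for $\Gamma$} if every finite subset of $\Gamma K=\bigcup_{h\in\Gamma}hK$ is contained in a single $hK$ with $h\in\Gamma$.

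\begin{proposition}\label{prop:directed}
Let $\Gamma$ act on an infinite structure $\NN$ by automorphisms. Let $(\Gamma_\lambda)_{\lambda\in S}$ be a decreasing chain of subgroups, where $S\subseteq\omega_1$ is unbounded. Suppose that every element of $\NN$ is fixed by some $\Gamma_\lambda$, and that every conjugate of a $\Gamma_\lambda$ contains some $\Gamma_{\lambda'}$. If some winning strategy $K$ is directed for all $\Gamma_\lambda$, then some winning strategy is invariant under some $\Gamma_\lambda$.
\end{proposition}

\begin{proof}
Take a tower $(M_\alpha)$ of elementary extensions of a universe over these objects, and work in its union $M$. Choose $\lambda_\alpha\in S\cap M_{\alpha+1}$ greater than all members of $S\cap M_\alpha$. Then $\Gamma_{\lambda_\alpha}$ fixes $\NN\cap M_\alpha$ pointwise. It is also contained in $h\Gamma_\lambda h^{-1}$ for all $h\in\Gamma\cap M_\alpha$ and $\lambda\in S\cap M_\alpha$.

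We define $h_w\in\Gamma\cap M_{\lv(w)}$ by recursion, starting with $h_\emptyset=1$. Write
\[
\Delta_w=\Gamma_{\lambda_{\lv(w)}},\qquad H_w=h_w\Delta_wK.
\]
For $\alpha=\lv(w)$ let $h_{w\alpha}=h_w$. For $\alpha>\lv(w)$ choose $h_{w\alpha}\in h_w\Delta_w$ in $M_{\alpha+1}$ with
\begin{equation}\label{eq:cover}
H_w\cap M_\alpha\subseteq h_{w\alpha}K.
\end{equation}
These requirements form a type over $M_\alpha$, which is finitely satisfiable because $K$ is directed.

Let $N_w=\NN\cap M_{\lv(w)}$ and $C_w=h_wK\cap N_w$. For $w'\supseteq w$ we have $h_{w'}\in h_w\Delta_w$. Thus $h_{w'}h_w^{-1}$ fixes $N_w$ pointwise, and $C_{w'}\subseteq H_w$. The first of these facts shows that we have a tree of approximations. Let $K(I)$ be winning, and take $\beta$ as in Lemma~\ref{lem:fans}. That lemma and \eqref{eq:cover} give
\[
K(I)=\bigcup_{q}B(q)\ \cup\ \bigcup_{(q,w)}\bigl(H_w\cap B(q)\dn\bigr),
\]
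where $q$ ranges over the chains in $I$ below $\beta$, and $(q,w)$ over the fans below $\beta$.

The group $\Gamma_{\lambda_{\beta+1}}$ fixes each of these bundles pointwise. It preserves each of these sets $H_w$, since it is contained in $h_w\Delta_wh_w^{-1}$. So $K(I)$ is a union of its orbits. By Lemma~\ref{lem:congruence}, $M$ satisfies the statement that $\chi$ holds for the orbit relation of some $\Gamma_\lambda$. The original universe then satisfies it too, and Lemma~\ref{lem:congruence} gives the claim.
\end{proof}

\subsection{Constructing a Directed Strategy}\label{sec:construction}

Let $\A$ be an uncountable structure with a winning strategy $V$. Let $G=\Aut(\A)$, and let $\PP$ be the set of countable subsets of $A$. Write $G_P$ for the pointwise stabilizer of $P$. A relation on $A$ is \emph{supported} if it is invariant under $G_P$ for some $P\in\PP$.

\begin{proposition}\label{prop:supported}
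Some winning strategy in $\A$ is supported.
\end{proposition}

The proof occupies the rest of this subsection. Table~\ref{tab:notation} lists its main objects.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\textbf{Object}&\textbf{Role}\\\hline
$\uu$&ultrafilter describing a small change of a strategy\\
$c$&sequence of $\omega_1$ independent small changes\\
$K_c$&winning strategy given by the first tree, built from $c$\\
$Z_c(f)$&internal set to which a part of $K_c$ converges\\
$L$&winning strategy given by the second tree, built from many $K_c$
\end{tabular}
\caption{Notation for the proof of Proposition~\ref{prop:supported}.}\label{tab:notation}
\end{table}

\subsubsection{The ultrafilter}

The cosets $gG_P$ with $P\in\PP$ form a base of a topology on $G$. Let $\uu_0$ be an ultrafilter on $G$ that contains all $G_P$ and all dense open sets. Let $\uu_1$ be an ultrafilter on $\PP$ that contains all closed unbounded subsets of $\PP$. Define an ultrafilter $\uu$ on $G\times\PP$ by
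\[
X\in\uu\quad\text{iff}\quad\{g\mid\{F\mid(g,F)\in X\}\in\uu_1\}\in\uu_0.
\]
For all $P\in\PP$ and $h\in G$, $\uu$-almost all pairs $(g,F)$ satisfy
\begin{equation}\label{eq:generic}
g\in G_P,\qquad P\subseteq F,\qquad F\text{ is an elementary substructure of }(\A,ghV).
\end{equation}
For a set $Z$ of positions, $Z\cap F$ denotes the positions in $Z$ with all coordinates in $F$.

\begin{lemma}\label{lem:cluster}
Let $Y$ be a supported set of $p$-tuples of positions, and let $Z_1,\dots,Z_p$ be sets of positions. Suppose that $Y$ meets $G_QZ_1\times\dots\times G_QZ_p$ for every $Q\in\PP$. Then for every $X\in\uu$ there are $(g_j,F_j)\in X$ and $x_j\in g_jZ_j\cap F_j$ with $(x_1,\dots,x_p)\in Y$.
\end{lemma}

\begin{proof}
Let $Y$ be $G_P$-invariant. Let $X_0$ be the set of $g\in G_P$ whose fibre in $X$ belongs to $\uu_1$. Since $X_0\in\uu_0$, it is not nowhere dense. As $G_P$ is closed, $X_0$ is dense in some coset $gG_Q\subseteq G_P$.

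Choose $h_j\in G_Q$ and $z_j\in Z_j$ with $(h_1z_1,\dots,h_pz_p)\in Y$, and put $x_j=gh_jz_j$. Then $\bar x\in Y$. By density there is $g_j\in X_0$ with $g_jz_j=x_j$. Finally, choose $F_j$ in the fibre of $g_j$ so that it contains the coordinates of $x_j$.
\end{proof}

\subsubsection{The first tree}

Take a tower $(M_\alpha)$ of elementary extensions of a universe over $\A$, $V$ and $\uu$, with union $M$. From now on $\A,V,G,\PP,\uu$ denote their interpretations in $M$, unless we say otherwise.

A pair $d=(g,F)$ is \emph{generic over $M_\alpha$} if it lies in every member of $\uu\cap M_\alpha$. Then it satisfies \eqref{eq:generic} for all $P,h\in M_\alpha$. For $\bar a$ in $M_\alpha$, a formula $\psi(d,\bar a)$ holds iff $\psi(\cdot,\bar a)$ holds $\uu$-almost everywhere. So the type of $(d,\bar a)$ is determined by the type of $\bar a$.

A sequence $c=(c_\alpha)_{\alpha<\omega_1}$ is \emph{good} if there is a strictly increasing $e\colon\omega_1\to\omega_1$ such that each $c_\alpha$ lies in $M_{e(\alpha)+1}$ and is generic over $M_{e(\alpha)}$. Write $c_\alpha=(g_\alpha,F_\alpha)$, and for $w=(\alpha_1,\dots,\alpha_j)$ put
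\[
g_w=g_{\alpha_j}\cdots g_{\alpha_1},\qquad N_w=F_{\alpha_j},\qquad C_w=g_wV\cap N_w.
\]
We let $g_\emptyset=1$. If $\xi<\alpha$, then $g_\alpha$ fixes $F_\xi$ pointwise and $F_\xi\subseteq F_\alpha$. Together with \eqref{eq:generic}, this shows that we have a tree of approximations in $\A$. Denote its bundles by $B_c(q)$. Each of them is an internal set, defined from finitely many entries of $c$ by a formula that depends only on $q$.

Fix a good sequence $b$ for which $e$ is the identity. Let $I$ be the cofinal set that Lemma~\ref{lem:tree} gives for $b$. For every good $c$, put $K_c=\bigcup_{q\in I}B_c(q)$.

\begin{lemma}\label{lem:flexible}
If $c,c'$ are good and $c\res\alpha=c'\res\alpha$, then $(M,K_c)$ and $(M,K_{c'})$ satisfy the same formulas with parameters from $M_\alpha$. In particular, every $K_c$ is winning.
\end{lemma}

\begin{proof}
Let $e,e'$ witness that $c,c'$ are good. Consider the finite maps $\bar a\mapsto\bar a'$ for which there is a $\xi$ such that $\bar a$ is in $M_{e(\xi)}$, $\bar a'$ is in $M_{e'(\xi)}$, and $(\bar a,c\res\xi)$ and $(\bar a',c'\res\xi)$ have the same type. By genericity and induction, this condition then holds for all larger $\xi$. So these maps preserve membership in each bundle, and hence send $K_c$ to $K_{c'}$ and its complement to the complement.

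To extend such a map to an element $a$, increase $\xi$ until $a\in M_{e(\xi)}$, and use the $\aleph_1$-saturation of $M_{e'(\xi)}$. The other direction is symmetric. So we have a back-and-forth system. It contains the identity on each finite subset of $M_\alpha$. For the last claim take $\alpha=0$ and $c'=b$.
\end{proof}

Each chain $q\in I$ and each fan $(q,w)$ of $I$ has a \emph{trace}, namely the internal set
\[
Z_c(q)=B_c(q),\qquad\text{respectively}\qquad Z_c(q,w)=g_wV\cap B_c(q)\dn.
\]
A trace is \emph{below $\beta$} if its chain or fan is. It then depends only on $c\res\beta$.

\begin{lemma}\label{lem:traces}
Let $c$ be good.
\begin{enumerate}
\item If $\alpha$ is an index of a fan $f$ of $I$, and $f$ is below $\alpha$, then $g_\alpha Z_c(f)\cap F_\alpha\subseteq K_c$.
\item For all $\beta$ in a club that depends only on $I$, and for every $x\in K_c$, there is a trace $Z$ of $c$ below $\beta$ such that $x\in G_QZ$ for all $Q\in\PP\cap M_\beta$.
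\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ is below $\alpha$, then $g_\alpha$ fixes $B_c(q)$ pointwise and so preserves $B_c(q)\dn$. Thus the first claim restates Lemma~\ref{lem:fans}(1).

For the second, apply Lemma~\ref{lem:fans}(2). If $x\in B_c(q)$ with $q$ below $\beta$, take $Z=Z_c(q)$. Otherwise $x\in hg_wV\cap B_c(q)\dn$ for a fan $(q,w)$ below $\beta$ and a product $h$ of elements $g_\alpha$ with $\alpha\ge\beta$. Then $x\in hZ_c(q,w)$, and $h\in G_Q$ for all $Q\in\PP\cap M_\beta$.
\end{proof}

We now cut sequences into blocks that can be exchanged independently. Choose a continuous increasing sequence $(\delta_\nu)_{\nu<\omega_1}$ with $\delta_0=0$, and ordinals $s_\nu$ with $\delta_\nu\le s_\nu<\delta_{\nu+1}$, such that
\begin{itemize}
\item $\delta_{\nu+1}$ is closed under ordinal addition, and
\item every fan of $I$ below $\delta_\nu$ has an index in $[\delta_\nu,s_\nu]$.
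\end{itemize}
This is possible because only countably many fans lie below $\delta_\nu$. \emph{Block $\nu$} of a sequence is its restriction to $[\delta_\nu,\delta_{\nu+1})$. The \emph{default} block is that of $b$.

Let $f$ be a fan below $\delta_\nu$, with an index $\alpha\in[\delta_\nu,s_\nu]$. Let $d\in M_{s_\nu+1}$ be generic over $M_{s_\nu}$. The block that \emph{inserts $d$ into $f$} is given by
\[
c_\xi=b_\xi\quad(\delta_\nu\le\xi<\alpha),\qquad c_\alpha=d,\qquad c_{\alpha+\xi}=b_{s_\nu+\xi}\quad(0<\xi<\delta_{\nu+1}).
\]
Every sequence assembled from default blocks and inserting blocks is good, with a function $e$ that maps each interval $[\delta_\nu,\delta_{\nu+1})$ into itself.

\subsubsection{The second tree}

Let $M^+$ be the many-sorted structure that consists of $\A$, a sort for the internal supported relations of each finite arity, and the membership relations. For a countable $N\preceq M$, call two tuples from $A$ \emph{$N$-equivalent} if they lie in the same supported relations belonging to $N$.

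In the original universe, $G$ acts on all these sorts. So a relation on $A$ that is definable from finitely many supported relations and elements is again supported. It follows that $N$-equivalent tuples have the same type in $M^+$ over $N\cap M^+$. By strong homogeneity, some automorphism of $M^+$ fixes $N\cap M^+$ pointwise and maps one tuple to the other.

We build a continuous chain $(N_\gamma)_{\gamma<\omega_1}$ of countable elementary substructures of $M$, with union $N$. For each nonempty node $u$ we also build a good sequence $c^u$, a countable $N^u\preceq(M,K_{c^u})$, and an ordinal $\mu(u)$. Let $\mu(\emptyset)=0$. Fix pairwise distinct reals $r_u\in2^\omega$ for the nodes.

A \emph{request} is a tuple $(\beta,\bar t,\bar Z,\bar\sigma)$. Here $\beta<\omega_1$, the $t_1,\dots,t_p$ are positions, the $Z_1,\dots,Z_p$ are internal sets of positions, and the $\sigma_1,\dots,\sigma_p$ are pairwise incomparable finite binary strings. At stage $\gamma$ we consider one request with $\beta\le\gamma$ and with $\bar t,\bar Z$ in $N_\gamma$. By the usual bookkeeping, every request with $\bar t,\bar Z$ in $N$ is considered at uncountably many stages. Stage $\gamma$ has three steps.

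\paragraph{(a) Answering the request.}
The request is \emph{valid} if $\bar Z$ is in $N_\beta$, if $N_\beta\subseteq M_{s_\gamma}$, and if $t_j\in G_QZ_j$ for all $j$ and all $Q\in\PP\cap N_\beta$. In that case we choose its \emph{answer} in $M_{s_\gamma+1}$. It consists of pairs $d_j=(g_j,F_j)$ that are generic over $M_{s_\gamma}$, and of positions
\[
x_j\in g_jZ_j\cap F_j\qquad\text{such that $\bar x$ is $N_\beta$-equivalent to $\bar t$.}
\]
To see that an answer exists, let $Y\in N_\beta$ be a supported relation containing $\bar t$. It meets $\prod_jG_QZ_j$ for every $Q\in\PP\cap N_\beta$. Since $N_\beta\preceq M$, it does so for every $Q\in\PP$. By Lemma~\ref{lem:cluster}, applied in $M$, the requirements on an answer are therefore finitely satisfiable. They form a type over $M_{s_\gamma}$.

\paragraph{(b) Defining the nodes.}
For each node $u=v\gamma$ we define $c=c^u$ block by block.
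\begin{itemize}
\item For $\nu<\mu(v)$, copy block $\nu$ from $c^v$.
\item Let $\mu(v)\le\nu<\gamma$. Suppose that the request of stage $\nu$ was valid, that $r_u$ extends its string $\sigma_j$, and that its set $Z_j$ equals $Z_c(f)$ for a fan $f$ below $\delta_\nu$. Then block $\nu$ inserts the pair $d_j$ of the answer into one such $f$. There is at most one such $j$, and $Z_c(f)$ depends only on earlier blocks.
\item All other blocks are default blocks.
\end{itemize}
Choose a countable $N^u\preceq(M,K_{c^u})$ containing $N_\gamma$. Then choose $\mu(u)>\max(\gamma,\mu(v))$ with $N^u\subseteq M_{\delta_{\mu(u)}}$.

\paragraph{(c) Closing off.}
For each $\beta\le\gamma$ and each pair of $N_\beta$-equivalent tuples in $N_\gamma$, choose an automorphism of $M^+$ that fixes $N_\beta\cap M^+$ pointwise and maps the first tuple to the second. Let $N_{\gamma+1}$ contain $N_\gamma$, the pair $b_\gamma$, the answer from (a), and all $N^u$ from (b). Let it also contain the images of $N_\gamma\cap M^+$ under the automorphisms chosen so far and their inverses.

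\medskip
Let $\NN=\A\cap N$. It is uncountable. Indeed, a countable subset of it lies in the set $F$ of some $b_\alpha=(g,F)$, and by elementarity $N$ contains an element of $A\setminus F$.

If $v\subseteq u$, then $N^v\subseteq N^u$, and $c^u$ and $c^v$ agree below $\delta_{\mu(v)}$. By Lemma~\ref{lem:flexible}, the structures $\A\cap N^u$ with the strategies $C^u=K_{c^u}\cap N^u$ form a tree of approximations in $\NN$. Denote its bundles by $B'(q)$. Lemma~\ref{lem:tree} gives a cofinal set $J$ such that
\[
L=\bigcup_{q\in J}B'(q)
\]
is a winning strategy in $\NN$.

Let $\Gamma$ be the group generated by the automorphisms chosen in (c). It preserves $N\cap M^+$, so it acts on $\NN$. Let $\Gamma_\beta$ be the pointwise stabilizer of $N_\beta\cap M^+$ in $\Gamma$. By construction, the orbits of $\Gamma_\beta$ on tuples from $\NN$ are exactly the $N_\beta$-equivalence classes.

\begin{lemma}\label{lem:L}
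For all $\beta$ in a club, $L$ is directed for $\Gamma_\beta$.
\end{lemma}

\begin{proof}
The following hold for all $\beta$ in a club.
\begin{enumerate}[(1)]
\item $\delta_\beta=\beta$, $N_\beta\subseteq M_\beta$, and $\mu(u)\le\beta$ for all $u$ below $\beta$.
\item Lemma~\ref{lem:traces}(2) holds at $\beta$, and so does Lemma~\ref{lem:fans}(2) for $J$.
\item Let $(q,u)$ be a fan of $J$ below $\beta$, let $f$ be a chain or fan of $I$ below $\beta$, and let $Z\in N_\beta$. If only countably many indices $\gamma$ of $(q,u)$ satisfy $Z_{c^{u\gamma}}(f)=Z$, then all of them are less than $\beta$.
\end{enumerate}
Fix such a $\beta$. An entry of any $c^u$ below $\beta$ is either some $b_\xi$ with $\xi<\beta$, or part of an answer from a stage before $\beta$. Hence all traces below $\beta$ of all sequences $c^u$ belong to $N_\beta$.

Let $t_1,\dots,t_p\in\Gamma_\beta L$, and choose $y_j\in L$ that is $N_\beta$-equivalent to $t_j$. We must find a tuple in $L$ that is $N_\beta$-equivalent to the whole tuple $\bar t$.

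Call $j$ \emph{early} if $y_j$ is in $N_\beta$. Then $t_j=y_j$, and we put $Z_j=\{y_j\}$. Otherwise call $j$ \emph{late}. Bundles $B'(q)$ with $q$ below $\beta$ are contained in $N_\beta$. So for late $j$, Lemma~\ref{lem:fans}(2) gives a fan $(q_j,u_j)$ of $J$ below $\beta$, an index $\gamma\ge\beta$ of it, and a node $u'\supseteq u_j\gamma$ with
\[
y_j\in C^{u'}\cap B'(q_j)\dn.
\]
Lemma~\ref{lem:traces}(2) gives a trace $Z_j=Z_{c^{u'}}(f_j)$ below $\beta$ such that $y_j\in G_QZ_j$ for all $Q\in\PP\cap N_\beta$. These sets $G_QZ_j$ are supported and belong to $N_\beta$. Hence they contain $t_j$ as well.

The sequences $c^{u'}$ and $c^{u_j\gamma}$ agree below $\beta$, so $Z_j=Z_{c^{u_j\gamma}}(f_j)$. By (3), the set
\[
\Theta_j=\{\gamma'\mid\gamma'\text{ is an index of }(q_j,u_j)\text{ and }Z_{c^{u_j\gamma'}}(f_j)=Z_j\}
\]
is uncountable. An uncountable set of reals has infinitely many condensation points. So we can choose pairwise incomparable strings $\sigma_1,\dots,\sigma_p$ such that, for each late $j$, uncountably many $\gamma'\in\Theta_j$ satisfy $r_{u_j\gamma'}\supseteq\sigma_j$.

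The request $(\beta,\bar t,\bar Z,\bar\sigma)$ is considered at some stage $\nu\ge\beta$, and it is valid there. Let $d_j=(g_j,F_j)$ and $x_j$ be its answer. We claim that every $x_j$ lies in $L$.

For early $j$ we have $x_j=t_j=y_j$. For late $j$, choose $\gamma'\in\Theta_j$ with $\gamma'>\nu$ and $r_{u_j\gamma'}\supseteq\sigma_j$, and put $v=u_j\gamma'$. Note that $\mu(u_j)\le\nu<\gamma'$. There are two cases.
\begin{itemize}
\item If $f_j$ is a fan, then block $\nu$ of $c^v$ inserts $d_j$ into a fan with trace $Z_j$. So $x_j\in K_{c^v}$ by Lemma~\ref{lem:traces}(1).
\item If $f_j$ is a chain, then $Z_j$ is an internally countable set in $M_{s_\nu}$. So $g_j$ fixes it pointwise, and $x_j\in Z_j\subseteq K_{c^v}$.
\end{itemize}
Since $x_j$ is in $N_{\nu+1}\subseteq N^v$, we get $x_j\in C^v$. Moreover, $y_j$ has an ancestor in $B'(q_j)\subseteq N_\beta$, and $x_j$ is $N_\beta$-equivalent to $y_j$. So $x_j$ has the same ancestor. Now Lemma~\ref{lem:fans}(1) gives $x_j\in L$.

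Some element of $\Gamma_\beta$ maps $\bar x$ to $\bar t$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:supported}]
Every countable subset of $N$ lies in some $N_\beta$. Hence every element of $\NN$ is fixed by some $\Gamma_\beta$, and every conjugate of a $\Gamma_\beta$ contains some $\Gamma_{\beta'}$. By Lemma~\ref{lem:L} and Proposition~\ref{prop:directed}, some winning strategy in $\NN$ is a union of $N_\beta$-equivalence classes for some $\beta$.

Choose $\alpha$ with $N_\beta\subseteq M_\alpha$, and let $b_\alpha=(g,Q)$. Then $Q\in N$, and $Q$ includes every member of $\PP\cap N_\beta$. So the orbit relation $E_Q$ of $G_Q$ refines $N_\beta$-equivalence. By Lemma~\ref{lem:congruence}, $\NN$ satisfies $\chi(E_Q)$. Thus $N$ satisfies the statement that $(\A,E_Q)\models\chi$ for some $Q\in\PP$. The original universe satisfies the same statement. By Lemma~\ref{lem:congruence}, the original structure $\A$ has a supported winning strategy.
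\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof of implication (i) $\to$ (ii)}

The members of $\DD$ are first-order by \eqref{eq:test}. Let $V$ be a winning strategy in $\A$. We may discard all symbols that do not occur in the game. If $\A$ is finite, then $V$ is definable. Otherwise let $(\A',V')$ be the union of a tower of elementary extensions of $(\A,V)$.

By Proposition~\ref{prop:supported}, $\A'$ has a supported winning strategy. By strong homogeneity, this strategy is a union of types over a countable set. Lemma~\ref{lem:types} then gives a formula that defines a winning strategy in $\A'$ for some parameters. The existence of such parameters is a first-order statement, so it holds in $\A$. \qed

\subsubsection{Proof of implications (ii) $\to$ (iii) $\to$ (iv) $\to$ (i)}

Condition (iii) is a special case of (ii). Assume (iii). The first-order sentence ``$W$ is a winning strategy of $\GG_\varphi$'', with a new predicate $W$, is inconsistent with the negations of all approximants of $\varphi$. By compactness, $\varphi$ implies a finite disjunction of approximants. Their defining formulas can be combined into one, using the equality pattern of additional parameters to select a case. This gives (iv). Finally, (iv) implies (i) because approximants are first-order. \qed

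\section{Recognizing Strongly First-Order Dependencies}

In this section dependencies are given by first-order sentences. We first draw the algorithmic consequence of Theorem~\ref{thm:main}, and then prove a matching lower bound.

\subsection{Effective Translation}

\begin{corollary}\label{cor:effective}
There is an algorithm that takes sentences defining a finite family $\DD$, together with an $\FO(\DD)$-sentence $\varphi$, and has the following properties. If it halts, it outputs a first-order sentence equivalent to $\varphi$. It halts for all $\varphi$ if and only if $\DD$ is strongly first-order.
\end{corollary}

\begin{proof}
Search for a formula $\theta$ and a first-order proof that ``$W$ is a winning strategy of $\GG_\varphi$'' implies $\varphi^\theta$. Output $\varphi^\theta$. The claim follows from Theorem~\ref{thm:main}(iv) and the completeness theorem.
\end{proof}

In particular, validity and entailment of sentences are recursively enumerable for every finite strongly first-order family. Axiomatizability of these logics was raised as a question in \cite{Gal19b}.

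The corollary also applies to Kripke models with a distinguished team $T$. A formula $\varphi(x)$ holds in $T$ iff the sentence $\forall x(\neg T(x)\vee(T(x)\wedge\varphi))$ is true. So, for strongly first-order $\DD$, the team property defined by $\varphi$ has a computable first-order definition. If this property is invariant under bisimulation, it is expressible in $\MTL$ by \cite{KMSV}.

\subsection{No Effective Syntax}

\begin{theorem}\label{thm:pi2}
The set of first-order sentences that define strongly first-order dependencies is $\Pi^0_2$-complete. Hardness holds already for one fixed arity.
\end{theorem}

The upper bound is immediate from Corollary~\ref{cor:effective}. For the lower bound we construct, from a Turing machine $e$, a dependency $D_e$ that is strongly first-order iff $e$ halts on every input. The latter problem is $\Pi^0_2$-complete. The idea is that $D_e$ tests for an infinite branch of a tree, but only in games that are deep enough to meet a chain of nested obligations. If $e$ always halts, this chain is infinite and no game is deep enough.

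Let $\tau_e$ be a sentence in a fixed finite relational signature that states the following:
\begin{itemize}
\item the finitely many axioms $\mathsf{PA}^-$ for the nonnegative parts of discretely ordered rings;
\item $\prec$ is a strict partial order in which the predecessors of each element are linearly ordered;
\item there is a $c$ such that $e$ does not halt on input $c$, and $S(i,j)$ holds iff $j=i+1\le c$.
\end{itemize}
Every model of $\mathsf{PA}^-$ is an end extension of $\mathbb N$ and satisfies all true $\Sigma_1$-sentences. So if $e$ always halts, then $c$ is nonstandard, and every model of $\tau_e$ has an infinite $S$-path.

One relation $R$ of large enough arity can code several relations, with the equality pattern of its first coordinates selecting the component. Decoding commutes with unions and with permutations of the domain. Let $R$ code a $5$-ary relation $C$, and two relations $B,\overline B$ for each symbol $B$ of $\tau_e$. The latter form the \emph{base} of $R$. The base is \emph{total} if each $B\cup\overline B$ contains all tuples, and \emph{consistent} if each $B\cap\overline B$ is empty. A total and consistent base is a structure for the signature of $\tau_e$. Consider these conditions:
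\begin{enumerate}[(C1)]
\item For all $i,a$ there is $u$ with $C(i,u,i,a,u)$.
\item If $C(i,t,j,a,u)$, then $u\not\prec a$.
\item If $C(i,t,j,a,u)$ and $S(j,k)$, then for every $b$ there is $v$ with $C(j,u,k,b,v)$.
\item The elements in the second and fifth coordinates of $C$ are pairwise comparable under $\preceq$.
\end{enumerate}
We let $(A,R)\in D_e$ iff the base is total and at least one of the following holds: the base is inconsistent; the base does not satisfy $\tau_e$; one of (C1)--(C3) fails; (C4) holds. A sentence defining $D_e$ is computable from $e$.

\begin{lemma}
If $e$ does not halt on some input, then $D_e$ is not strongly first-order.
\end{lemma}

\begin{proof}
Take the model of $\tau_e$ on $\mathbb N$ in which $c$ is this input and $\prec$ is isomorphic to the tree $\omega^{<\omega}$. Add a predicate for a subtree $T$. We define a game.

The root outputs the base and has a task for each pair $(i,a)$. The moves of this task choose $u\in T$ with $u\not\prec a$, and output the $C$-tuple $(i,u,i,a,u)$. A position with output $(i,t,j,a,u)$ has a task for each pair $(k,b)$ with $S(j,k)$. The moves of this task choose $v\in T$ with $v\not\prec b$, and output $(j,u,k,b,v)$. The game has finite height, because $S$-paths have length at most $c$.

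Every strategy satisfies (C1)--(C3), so it wins iff it satisfies (C4). If $T$ has an infinite branch, we win by always choosing from that branch. Conversely, (C1), (C2) and (C4) give an infinite chain in $T$. So the game can be won iff $T$ has an infinite branch.

A first-order sentence defines a Borel set of predicates $T$ on a fixed countable structure. The set of trees with an infinite branch is not Borel \cite[Section 27]{Kechris}. By Proposition~\ref{prop:games}, $D_e$ is not strongly first-order.
\end{proof}

\begin{lemma}
If $e$ halts on every input, then $D_e$ is strongly first-order.
\end{lemma}

\begin{proof}
We verify Theorem~\ref{thm:main}(ii). Let $W$ be a winning strategy of a game of height $n$ over $\{D_e\}$ in an infinite structure $\A$. We may assume that $(\A,W)$ is the union of a tower. Let $G=\Aut(\A)$. In this proof $P$ and $Q$ are finite sets.

A relation that is definable in $(\A,W)$ and invariant under $G_P$ is definable in $\A$. Indeed, it is a union of types over $P$, and by saturation both it and its complement determine closed sets of types.

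We will find a strategy $U$ and, for each of the $m$ outputs, a definable set $Z\supseteq U$ of positions such that this output is in $D_e$ for every strategy between $U$ and $Z$. This suffices. The greatest strategy inside the intersection of these sets is then winning. It is definable: working up from depth $n$, delete the positions that have a task without a remaining move, and then delete their descendants.

The strategy $U$ will have the form
\begin{equation}\label{eq:U}
U=G_QW_0\ \cup\ \bigcup_{h=1}^r\bigl(G_QW_h\cap\{y_h\}\dn\bigr).
\end{equation}
Here $P\subseteq Q$, each $W_h$ is an image of $W$ under $G_P$, the position $y_h\in W_h$ is fixed by $G_Q$, and its parent lies in $W_0$. Every such set is a strategy with $W_0\subseteq U\subseteq G_PW$.

We first choose $P$ large enough for all outputs, by the following case distinction for each output.

\emph{Case 1: for every $P$, the base output by $G_PW$ is inconsistent.} Then $G_QW_0$ outputs a total and inconsistent base, and $Z$ can be the set of all positions.

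Outside Case 1, choose $P$ so that the base of $G_PW$ is consistent. It then equals the total base of $W$, which is therefore $G_P$-invariant and definable. We let $Z$ exclude all positions that output a base tuple outside it. This fixes the base of every strategy between $U$ and $Z$.

\emph{Case 2: the base violates $\tau_e$, or $W$ violates one of \textup{(C1)--(C3)}.} In the first event nothing more is needed. In the second, put witnesses of the violation into $P$. The violation consists in the presence of at most one tuple over $P$ and the absence of a $P$-definable set of tuples. Let $Z$ also exclude the positions that output one of the absent tuples.

Outside Cases 1 and 2, $W$ satisfies (C1)--(C4). Let its \emph{branch} be the downward closure of the chain in (C4). By (C1) and (C2), this is a maximal chain of $\prec$.

\emph{Case 3: the branch is $G_P$-invariant for some $P$.} Then it is definable. Let $Z$ also exclude the positions that output a $C$-tuple whose second or fifth coordinate is outside the branch. This secures (C4).

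\emph{Case 4: the branch is not invariant under any $G_P$.} Start with $U=G_PW$, and treat the outputs of this kind one at a time. Each step will shrink $U$, keep the form \eqref{eq:U}, and make (C3) fail for the output under consideration.

Let $X$ be the branch of the current $W_0$ for this output. Call $x\in W_0$ \emph{$j$-cofinal} if the elements $u$ in the tuples $(\cdot,\cdot,j,\cdot,u)$ output by $W_0\cap\{x\}\dn$ are cofinal in $X$. By (C1) and (C2), the root is $j$-cofinal for every $j$. Let $d(j)\le n$ be the greatest depth of a $j$-cofinal position. There is an infinite $S$-path, so we find $j,k$ with $S(j,k)$ and $d(k)\le d(j)$. Let $x$ be $j$-cofinal of depth $d(j)$.

Since we are in Case 4, each $W_h$ with $0\le h\le r$ has an image $W_h'$ under $G_Q$ whose branch differs from $X$. For $h=0$ we use an automorphism that also fixes $x$. Branches are maximal chains, so all sufficiently high elements of $X$ lie outside these finitely many branches. Choose such an element $u$ for which a tuple $(\cdot,\cdot,j,\cdot,u)$ is output by some $z\in W_0\cap\{x\}\dn$.

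We have $z\ne x$, because $x\in W_0'$ and $u$ is not on the branch of $W_0'$. Let $y$ be the child of $x$ with $z\in\{y\}\dn$. Its depth exceeds $d(k)$. So there is $b\in X$ such that $v\prec b$ for all tuples $(\cdot,\cdot,k,\cdot,v)$ output by $W_0\cap\{y\}\dn$. By (C2), this part of $W_0$ outputs no tuple $(j,u,k,b,v)$.

Add $j,k,u,b$ and the coordinates of $x,y,z$ to $Q$. Replace each $W_h$ by $W_h'$, and add a new part to \eqref{eq:U}, given by $y$ and the old $W_0$. The new $U$ is contained in the old one, and it contains $z$. It outputs no tuple $(j,u,k,b,v)$. For the new part we have just seen this. For the other parts it holds because $u$ is not on their branches. Both facts are preserved by $G_Q$. So (C3) fails, and we let $Z$ also exclude the positions that output a tuple $(j,u,k,b,v)$.

Later steps only shrink $U$. They keep $z$ in $U$, since they use automorphisms that fix $z$. After the last step, $U$ and the sets $Z$ are as required.
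\end{proof}

The two lemmas prove Theorem~\ref{thm:pi2}.

\begin{corollary}\label{cor:nosyntax}
No recursively enumerable set of first-order sentences defines exactly the strongly first-order dependencies. Moreover, if $\mathcal E$ is a recursively enumerable strongly first-order family, then some strongly first-order dependency is not definable in $\FO(\mathcal E)$, even with Boolean disjunction.
\end{corollary}

\begin{proof}
Logical equivalence is recursively enumerable. So a set as in the first claim would make the set in Theorem~\ref{thm:pi2} recursively enumerable.

For the second claim, Boolean disjunctions can be moved to the front of a formula \cite{Gal19b}. Hence every dependency definable in the extended logic is strongly first-order. A first-order definition of it can be computed by applying Corollary~\ref{cor:effective} to \eqref{eq:test}. These dependencies therefore have a recursively enumerable set of definitions, and the first claim applies.
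\end{proof}

Upward closure of a sentence is a first-order validity. So the basis proposed in \cite{Gal18,Gal19b} is recursively enumerable. Corollary~\ref{cor:nosyntax} shows that no effective enlargement of that basis can capture the strongly first-order dependencies.

\section{Conclusion}

The relation between first-order atoms and first-order expressive power in team semantics can now be summarized as follows:
\begin{itemize}
\item In modal team semantics, adding all atoms that are first-order definable without identity gives exactly the bisimulation-invariant first-order team properties \cite{KMSV}.
\item In first-order team semantics, a family of first-order atoms stays within first-order logic exactly when its games have definable winning strategies. The translation is then computable.
\item This condition is $\Pi^0_2$-complete, so it cannot be replaced by an effective normal form for the atoms.
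\end{itemize}

Several questions remain open:
\begin{enumerate}
\item Lemma~\ref{lem:tree} uses the equivalence with $\FO$ in uncountable structures. Does equivalence on countable structures already imply Theorem~\ref{thm:main}(ii)?
\item Our methods say nothing about equivalence on finite structures. Is there a finite version of Theorem~\ref{thm:main}(iv)?
\item The dependencies $D_e$ refer to the domain through the totality of their base. Does Theorem~\ref{thm:pi2} hold for domain independent dependencies as well?
\end{enumerate}

\end{document}
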